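\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmlet}{Theorem}
\renewcommand{\thethmlet}{\Alph{thmlet}}
\theoremstyle{definition}
\newtheorem{rmkx}[thm]{Remark}
\newtheorem{exx}[thm]{Example}
\newenvironment{rmk}{\begin{rmkx}}{\hfill$\Diamond$\end{rmkx}}
\newenvironment{example}{\begin{exx}}{\hfill$\Diamond$\end{exx}}
\numberwithin{equation}{subsection}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\va}{{\vec a}}
\newcommand{\vd}{{\vec d}}
\newcommand{\orb}{\mathfrak{o}}
\newcommand{\Ga}{\Gamma}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
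\newcommand{\bM}{\overline{\mathcal{M}}}
\newcommand{\Tt}{\widetilde{\mathbf{T}}}
\newcommand{\Eh}{\widehat{E}(\va)}
\newcommand{\Mh}{\widehat{M}_{\va}}

\begin{document}

\title{Ellipsoidal descendants and weighted projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mikhalkin and Siegel computed the stationary descendants of a symplectic
ellipsoid and deduced a recursion for the ellipsoidal superpotential. We give
a short proof of their descendant formula in all dimensions. The curves form a
dense open subset of a weighted projective space, $\psi$ is the hyperplane
class, and the answer is the reciprocal of the product of the weights. The
recursion follows by neck stretching, within the virtual formalism in which it
was originally stated.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Prelude}

Consider rational functions of $\zeta$ which vanish at infinity and have poles
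of prescribed orders $p_1,\dots,p_k$ at moving points $x_1,\dots,x_k$. Put
$d=p_1+\dots+p_k$. After a translation we have $\sum x_s=0$, and the function is
\[
\frac{c_1\zeta^{d-1}+c_2\zeta^{d-2}+\dots+c_d}
     {(\zeta-x_1)^{p_1}\cdots(\zeta-x_k)^{p_k}}.
\]
Rescaling $\zeta$ acts with weight $1$ on each $x_s$ and with weight $l$ on
$c_l$. Up to affine changes of $\zeta$, these functions therefore fill a dense
open subset of the weighted projective space $\PP(1,\dots,1,1,2,\dots,d)$, whose
degree is $1/d!$. We will see that this accounts for the factorials in the
curve counts of an ellipsoid.

\subsection{Setup and motivation}

For $\va\in\R^n_{>0}$, put $H(z)=\pi\sum_j|z_j|^2/a_j$ and
$E(\va)=\{H\le1\}\subset\C^n$. We take $a_1,\dots,a_n$ to be rationally
independent. This loses nothing, since for other $\va$ the quantities below are
defined by a small perturbation. The boundary has one simple Reeb orbit $\nu_j$
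in each coordinate axis, of action $a_j$. List all Reeb orbits as
$\orb_1,\orb_2,\dots$ by increasing action $\cA$. Then $\orb_i$ has
Conley--Zehnder index $n-1+2i$. Put
\[
\Ga_i=(\Ga_{i,1},\dots,\Ga_{i,n}),\qquad
\Ga_{i,j}=\lfloor \cA(\orb_i)/a_j\rfloor .
\]
Since $\Ga_{i,j}$ counts the covers of $\nu_j$ among $\orb_1,\dots,\orb_i$, the
entries of $\Ga_i$ add up to $i$. Hence $\Ga_i$ is the unique minimizer of
$\max_j a_jv_j$ over $\vec v\in\Z^n_{\ge0}$ with $\sum v_j=i$, so it is the
lattice path of \cite{MS}. We write $\vec v\,!=v_1!\cdots v_n!$.

Let $M^{2n}$ be a closed symplectic manifold, and let $A\in H_2(M)$ have
$c_1(A)\ge2$. Remove a small rescaled copy of $E(\va)$ from $M$ and complete, to
obtain $\Mh$. The {\bf ellipsoidal superpotential} $\mathbf T^\va_{M,A}$ is the
virtual count of planes in $\Mh$ of class $A$ which are negatively asymptotic to
$\orb_{c_1(A)-1}$. Its product with the covering multiplicity of that orbit is
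denoted by $\Tt^\va_{M,A}$. These numbers obstruct stabilized symplectic
embeddings and detect cuspidal rational curves \cite{MS,McS}.

\subsection{Main results}

Both theorems below are due to Mikhalkin and Siegel \cite{MS}. What is new is the
proof of the second, on which the first rests.

\subsubsection{The recursion}
Let $N_{M,A}$ be the genus zero one-point Gromov--Witten invariant of class $A$
with insertion $\psi^{c_1(A)-2}\,pt$.

\begin{thmlet}[proved in \S\ref{subsec:rec}]\label{thm:A}
For all $M$, $A$ and $\va$ as above,
\[
\Tt^\va_{M,A}=(\Ga_{c_1(A)-1})!\Bigg(N_{M,A}
-\sum_{\substack{k\ge2\\A_1+\dots+A_k=A}}
\frac{\Tt^\va_{M,A_1}\cdots\Tt^\va_{M,A_k}}
     {k!\,\big(\sum_{s}\Ga_{c_1(A_s)-1}\big)!}\Bigg),
\]
where the sum is over ordered tuples of classes with $c_1(A_s)\ge2$.
\end{thmlet}

\noindent For degree $d$ curves in $\CP^2$ one has $N_{M,A}=(d!)^{-3}$ \cite{Gi},
and this gives \cite[Thm.~A]{MS}.

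Theorem~\ref{thm:A} concerns virtual counts. Here, as in \cite{MS}, it is a
statement within the formalism of symplectic field theory (SFT), which we assume
and do not construct. The two properties we assume are listed in
\S\ref{subsec:input}, and \cite{MS} relies on both.

\subsubsection{The descendant formula}
Let $\Eh$ be the completion of the ellipsoid. We count rational curves in $\Eh$
with positive ends $\orb_{i_1},\dots,\orb_{i_k}$ and a stationary descendant
constraint, as made precise in \S\ref{subsec:moduli}.

\begin{thmlet}[= Theorem~\ref{thm:desc}]\label{thm:B}
For all $\va$ and all $i_1,\dots,i_k\ge1$,
\[
N_{E(\va)}(\orb_{i_1},\dots,\orb_{i_k})
\langle\psi^{i_1+\dots+i_k+k-2}\,pt\rangle
=\frac1{(\Ga_{i_1}+\dots+\Ga_{i_k})!}.
\]
\end{thmlet}

\noindent The proof uses SFT compactness, but no virtual techniques and no result
of \cite{MS}.

\subsubsection{Relation to earlier work}
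The proof in \cite[\S\S4--5]{MS} builds a tame integrable structure on $\Eh$ from
a slow cutoff and a chain of derivative estimates. It then stratifies the moduli
space by toric degree and adds marked points on the coordinate hyperplanes.
Finally it compares $\psi$ classes on three compactified moduli spaces, in order
to reduce to an integral over Deligne--Mumford space. We replace the estimates by
one application of the Cauchy--Schwarz inequality, and the remaining steps by the
coordinates of the prelude. We know of no other proof: \cite[\S5.4]{MS} recovers
only a weaker algebraic statement, and the tree formula of \cite{Si3} takes
Theorem~\ref{thm:B} as input.

We keep from \cite{MS} the overall plan, the complex structure on the cylindrical
end, and the reading of Reeb orbits from pole orders. Our extension of the complex
structure over the interior comes from the symplectic potentials of Guillemin and
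Abreu \cite{Gu,Ab}, which Evans \cite{Ev} has used for a related interpolation on
weighted blowups. Computing with $\psi$ on a projective model goes back to
Kapranov \cite{Ka}, compactifying spaces of maps by polynomial coefficients is
central to Givental's work \cite{Gi}, and weighted cones of polar parts appear in
\cite{ELSV}. The neck stretching argument parallels Tonkonog's for Lagrangian
tori \cite{To}.

\section{Holomorphic coordinates on the completed ellipsoid}

In this section we write down an admissible complex structure on $\Eh$, and we
describe the ends of its holomorphic curves.

\subsection{An explicit complex structure}

The Liouville flow identifies $\Eh$ with $(\C^n,\omega_{\rm std})$. The
cylindrical end becomes $\{H\ge1\}$, with coordinate $r=\log H$. The Reeb flow
multiplies $z_j$ by $e^{2\pi it/a_j}$.

Choose smooth functions $f,g\colon[0,\infty)\to\R$ with $f'>0$ and
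$2t\,g'(t)\le1$, such that $f(t)=2\pi\log t$ for $t\ge1$ and
$g(t)=\frac12\log t$ for $t\ge\min_ja_j/\pi$. Define $W\colon\C^n\to\C^n$ by
\[
W_j(z)=\exp\!\big(f(H(z))/a_j-g(|z|^2)\big)\,z_j .
\]
On the cylindrical end this reads
\begin{equation}\label{eq:end}
W_j(z)=e^{2\pi r/a_j}\,z_j/|z| .
\end{equation}

\begin{lemma}
The map $W$ is a diffeomorphism, and $J:=W^*i$ is $\omega_{\rm std}$-compatible
and SFT admissible.
\end{lemma}

\begin{proof}
Since $W$ commutes with the torus action, it suffices to compute $dW$ at points
$z\in\R^n$. Put $b=(z_j/a_j)_j$. For $p,q\in\R^n$ we find
\[
dW(p+iq)=D(Kp+iq),\qquad K=I-2g'\,zz^{T}+2\pi f'\,bb^{T},
\]
with $D$ a positive diagonal matrix. For $p\ne0$, Cauchy--Schwarz gives
$|p|^2-2g'\langle z,p\rangle^2\ge0$. Equality requires $p$ to be a multiple of
$z$, and then $\langle b,p\rangle\ne0$. So the symmetric matrix $K$ is positive
definite, and $W$ is a local diffeomorphism. By \eqref{eq:end} it is proper,
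hence a covering of $\C^n$, hence a diffeomorphism.

We have $J(p+iq)=-K^{-1}q+iKp$, so
\[
\omega_{\rm std}\big(p+iq,\,J(p'+iq')\big)
=\langle p,Kp'\rangle+\langle q,K^{-1}q'\rangle
\]
is symmetric and positive definite. On the end, translation of $r$ by $t$
multiplies $W_j$ by $e^{2\pi t/a_j}$, and the Reeb flow multiplies it by
$e^{2\pi it/a_j}$. Thus $J$ is translation invariant and sends $\partial_r$ to
the Reeb field. Being compatible, $J$ also preserves the symplectic complement of
these two vectors, which is the contact distribution.
\end{proof}

From now on we identify $(\Eh,J)$ with $(\C^n,i)$ by means of $W$. A
$J$-holomorphic curve is then an $n$-tuple $u=(u_1,\dots,u_n)$ of holomorphic
functions.

\subsection{Reeb orbits and pole orders}

\begin{lemma}\label{lem:poles}
Suppose that $\orb_i$ is a cover of $\nu_l$. A holomorphic map $u$ from a
punctured disk to $\Eh$ is positively asymptotic to $\orb_i$ if and only if each
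$u_j$ has a pole of order at most $\Ga_{i,j}$, with equality for $j=l$.
\end{lemma}

\begin{proof}
Use the coordinate $\zeta=e^{-2\pi(s+it)}$. Along a positive end $r$ grows
linearly in $s$, and $|u_j|\le e^{2\pi r/a_j}$ by \eqref{eq:end}. So $u$ is
meromorphic and unbounded.

Now let $u$ be any unbounded meromorphic germ, with $u_j\sim c_j\zeta^{-v_j}$ and
$c_j\ne0$, or else $u_j\equiv0$ and $v_j=-\infty$. By rational independence, a
single index $h$ maximizes $a_jv_j$. By \eqref{eq:end}, the unit vector $z/|z|$
along $u$ has entries
\[
\eta_j=e^{-2\pi r/a_j}u_j\sim c_j\,e^{2\pi(a_jv_js-r)/a_j}\,e^{2\pi iv_jt}.
\]
From $|\eta_h|\le1$ we get $r\ge a_hv_hs-O(1)$, and so $\eta_j\to0$ for $j\ne h$.
Then $|\eta_h|\to1$ and $r-a_hv_hs$ converges. Thus $u$ is positively asymptotic
to the $v_h$-fold cover of $\nu_h$, whose action is $\max_ja_jv_j$. This maximum
equals $\cA(\orb_i)=a_l\Ga_{i,l}$ exactly when $v_j\le\Ga_{i,j}$ for all $j$ and
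$v_l=\Ga_{i,l}$.
\end{proof}

\begin{rmk}
Up to a constant diagonal matrix, \eqref{eq:end} is the map $\Phi_\va$ of
\cite[\S4.2]{MS}, so $J$ agrees on the end with the structure used there. Below
we only need $W$ to be a biholomorphism which has this form on the end. The
argument therefore applies equally to the interior extension chosen in \cite{MS}.
\end{rmk}

\section{Counting descendants}

We state the descendant formula precisely in \S\ref{subsec:moduli}. In
\S\ref{subsec:open} we embed the moduli space in a weighted projective space, in
\S\ref{subsec:root} we extend the embedding to limits of curves, and in
\S\ref{subsec:degree} we compute a degree.

\subsection{Precise statement}\label{subsec:moduli}

Fix $i_1,\dots,i_k\ge1$, and put
\[
\vd=\Ga_{i_1}+\dots+\Ga_{i_k},\qquad
m=i_1+\dots+i_k+k-2=d_1+\dots+d_n+k-2 .
\]
Let $\cM$ be the moduli space of rational curves in $\Eh$ with $k$ ordered
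punctures, positively asymptotic to $\orb_{i_1},\dots,\orb_{i_k}$, and one marked
point mapping to $0$. (For any other point constraint, subtract a constant from
$u$.) Its Fredholm index is $2m$.

Let $\bM$ be its compactification by stable buildings \cite{BEHWZ}. In \cite{MS}
each symplectization level is further divided by a circle action. Our
constructions depend only on the bottom level, so they work for either version.
Let $L$ be the orbifold line bundle of cotangent lines at the marked point, and
put $\psi=c_1(L)$.

As in \cite[\S2.4]{MS}, the fundamental class is taken from the open stratum.
Call a rational homology class of degree $2m$ {\bf principal} if it is carried by
the closure of $\cM$ and restricts to the fundamental class of $\cM$. The number
$N_{E(\va)}(\orb_{i_1},\dots,\orb_{i_k})\langle\psi^m\,pt\rangle$ is the value of
$\psi^m$ on a principal class.

\begin{thm}\label{thm:desc}
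There is a continuous map $\rho$ from the closure of $\cM$ to an $m$-dimensional
weighted projective space $\PP$ such that:
\begin{enumerate}
\item $\cM$ is the preimage of a dense Zariski open set $\PP^\circ$, and
      $\rho\colon\cM\to\PP^\circ$ is an isomorphism;
\item $\rho^*\cO(1)\cong L$;
\item $\int_{\PP}c_1(\cO(1))^m=1/\vd\,!$.
\end{enumerate}
Consequently $\psi^m$ takes the value $1/\vd\,!$ on every principal class.
\end{thm}

\subsection{The open stratum}\label{subsec:open}

Let $x_1,\dots,x_k$ be the punctures of a curve $u\in\cM$. Call a coordinate
$\zeta$ on the domain {\bf centered} if the marked point is at $\infty$ and
$\sum x_s=0$. Such a coordinate is unique up to scaling. Put
\[
Q_j(\zeta)=\prod_{s=1}^k(\zeta-x_s)^{\Ga_{i_s,j}},
\]
a monic polynomial of degree $d_j$. By Lemma~\ref{lem:poles} and $u(\infty)=0$,
\begin{equation}\label{eq:P}
P_j:=u_jQ_j=c_{j,1}\zeta^{d_j-1}+c_{j,2}\zeta^{d_j-2}+\dots+c_{j,d_j}
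\end{equation}
is a polynomial of degree less than $d_j$. (It is zero if $d_j=0$.)

Let $V\cong\C^{m+1}$ be the vector space of all tuples $y=(x_s,c_{j,l})$ with
$\sum x_s=0$. Replacing $\zeta$ by $t\zeta$ sends $x_s$ to $tx_s$ and $c_{j,l}$
to $t^lc_{j,l}$. The quotient orbifold for this action is
\[
\PP=(V\setminus0)/\C^*
=\PP(\underbrace{1,\dots,1}_{k-1},\;1,2,\dots,d_1,\;\dots,\;1,2,\dots,d_n).
\]
Let $\PP^\circ$ be the Zariski open set on which the $x_s$ are distinct and
$P_l(x_s)\ne0$ whenever $\orb_{i_s}$ covers $\nu_l$. It is nonempty, because
$d_l\ge1$ for every such $l$. By Lemma~\ref{lem:poles}, the map
$y\mapsto(P_j/Q_j)_j$ is inverse to $u\mapsto y$, so
\[
\cM\cong\PP^\circ
\]
as complex orbifolds. These curves are regular. Indeed, on a fixed domain the
linearized operator is $\bar\partial$ on the sum of the line bundles
$\cO(\sum_s\Ga_{i_s,j}x_s-\infty)$, which have degrees $d_j-1\ge-1$.

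\subsection{Roots of buildings}\label{subsec:root}

The {\bf root} of a building $\beta\in\bM$ is the component containing the marked
point. It is a map $u$, possibly constant, into the bottom level $\Eh$. Since the
genus is zero, each node or puncture of the root leads to a separate {\bf branch}
of $\beta$, which contains some subset $S$ of the $k$ ends. (We regard an end on
the root itself as a trivial branch.) By Stokes' theorem, the energy of the
branch is
\begin{equation}\label{eq:energy}
\sum_{s\in S}\cA(\orb_{i_s})-\cA(\gamma)\ \ge\ 0 ,
\end{equation}
where $\gamma$ is the orbit along which it is attached, and $\cA(\gamma)$ is read
as $0$ for a node. In particular $S\ne\emptyset$, since otherwise the branch would
be an unstable tree of constant spheres.

Let $x_s$ be the point of the root whose branch contains the $s$th end. These
points need not be distinct, but centered coordinates and the polynomials $Q_j$
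are defined as before. Let $X\subset\bM$ be the set of buildings for which every
$u_jQ_j$ is a polynomial. Then $\cM\subset X$, and \eqref{eq:P} assigns a vector
$y(\beta)\in V$ to each $\beta\in X$ equipped with a centered coordinate.

\begin{prop}\label{prop:root}
The set $X$ is closed, and $\beta\mapsto[y(\beta)]$ is a continuous map
$\rho\colon X\to\PP$. We have $\rho^*\cO(1)\cong L$ and
$\rho^{-1}(\PP^\circ)=\cM$.
\end{prop}

\begin{proof}
If $y(\beta)=0$, then the root is constant and all the $x_s$ coincide. The root
then has only two special points, contrary to stability. So $\rho$ is defined.

Let $\beta^\mu\in X$ converge to $\beta\in\bM$, and fix a centered coordinate on
the root of $\beta$. By the definition of SFT convergence, the roots of
$\beta^\mu$ have coordinates, with the marked point at $\infty$, in which
$x^\mu_s\to x_s$ and $u^\mu\to u$ locally uniformly on
$\CP^1\setminus\{x_1,\dots,x_k\}$. After translations tending to zero, these
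coordinates are centered. The polynomials $P^\mu_j=u^\mu_jQ^\mu_j$ have degree
less than $d_j$, and they converge to $u_jQ_j$ uniformly on a large circle. By
Cauchy's formula their coefficients converge. Hence $u_jQ_j$ is a polynomial, so
$\beta\in X$, and $y(\beta^\mu)\to y(\beta)$.

A centered coordinate $\zeta$ is determined by the tangent vector
$\partial/\partial(1/\zeta)\in L^{-1}$ at the marked point. Replacing $\zeta$ by
$t\zeta$ multiplies this vector by $t$. So $y$ is a continuous
$\C^*$-equivariant map $L^{-1}\setminus0\to V\setminus0$ covering $\rho$, which
means that $L^{-1}\cong\rho^*\cO(-1)$.

Finally, suppose $\rho(\beta)\in\PP^\circ$. Then each branch contains exactly one
end, and the root is asymptotic to $\orb_{i_s}$ at $x_s$ by
Lemma~\ref{lem:poles}. By \eqref{eq:energy} each branch has zero energy, so it is
a chain of trivial cylinders. Stability forbids a level made of these, so
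$\beta\in\cM$.
\end{proof}

\subsection{Completing the proof}\label{subsec:degree}

\begin{proof}[Proof of Theorem~\ref{thm:desc}]
The closure of $\cM$ lies in $X$, so (1) and (2) follow from \S\ref{subsec:open}
and Proposition~\ref{prop:root}.

Part (3) is the usual degree formula. Let $y_0,\dots,y_m$ be coordinates on $V$
with the weights $e_0,\dots,e_m$ listed above, and put $e=\prod e_i=\vd\,!$. The
map $\PP\to\CP^m$ given by $[y_i]\mapsto[y_i^{e/e_i}]$ pulls $\cO(1)$ back to
$\cO(e)$. A generic fiber is a set of $\prod(e/e_i)=e^m$ vectors, divided by the
group of $e$th roots of unity. This group acts freely, because some $e_i$ equals
$1$. So the map has degree $e^{m-1}$, and
\[
e^m\int_\PP c_1(\cO(1))^m=e^{m-1}.
\]

The group $H_{2m}(\PP;\Q)\cong\Q$ is detected at a generic point of $\PP^\circ$.
By (1), $\rho$ therefore sends every principal class to $[\PP]$. The last
assertion now follows from (2) and (3).
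\end{proof}

\begin{rmk}
Two buildings in $X$ have the same image under $\rho$ exactly when they have the
same root and the same points $x_s$. So $\PP$ is itself a compactification of
$\cM$, obtained from its closure by forgetting the branches. It carries $L$, and
it has a canonical fundamental class. This gives the descendant a meaning without
assuming that a principal class exists.
\end{rmk}

\section{Deducing the recursion}

We first record what is assumed about virtual counts, and then prove
Theorem~\ref{thm:A}. The last subsection, which is not needed for the proof,
discusses the second assumption.

\subsection{Input from symplectic field theory}\label{subsec:input}

We assume the following two properties of the virtual counts. For the formalism,
see \cite{EGH,Si1}, and \cite{Fa} for descendants.

\begin{itemize}
\item[(S1)] \emph{Splitting.} Stretch the neck of $M$ along the boundary of a
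small ellipsoid containing the point constraint. Then $N_{M,A}$ is a finite sum
over the types of connected genus zero configurations of class $A$, made of curves
in $\Eh$ and $\Mh$ with matching ends, in which every component has index zero.
Here the component with the marked point carries the whole descendant constraint.
Each type contributes the product of the counts of its components and the
multiplicities of the matched orbits, divided by the order of its symmetry group.
\item[(S2)] \emph{Normalization.} The component with the marked point is counted
as in \S\ref{subsec:moduli}, that is, by the fundamental class of the open
stratum.
\end{itemize}

\noindent The first is the general gluing principle of SFT. The second says that
the class which \cite{MS} evaluates is the one which enters (S1).

\subsection{Stretching the neck}\label{subsec:rec}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
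Let $n\ge2$. An unconstrained rational curve in $\Eh$ with $k\ge1$ ends
$\orb_{i_1},\dots,\orb_{i_k}$ has index
\[
(n-3)(2-k)+\sum_s(n-1+2i_s)=2n-6+2k+2\sum_si_s\ \ge\ 2n-2\ >\ 0 .
\]
So in (S1) the marked component is the only one in $\Eh$. Since the configuration
is a tree, the other components are planes in $\Mh$, one for each end of the
marked component. A plane of class $A_s$ asymptotic to $\orb_i$ has index
$2(c_1(A_s)-1-i)$, which forces $i=c_1(A_s)-1$. Its count, times the multiplicity
of that orbit, is $\Tt^\va_{M,A_s}$.

The marked component then has $m=\sum_sc_1(A_s)-2=c_1(A)-2$, so it has index zero
under the constraint. By (S2) and Theorem~\ref{thm:B}, it contributes
$1/(\sum_s\Ga_{c_1(A_s)-1})!$. Summing over ordered tuples of planes and dividing
by $k!$ accounts for the symmetries, so
\begin{equation}\label{eq:split}
N_{M,A}=\sum_{\substack{k\ge1\\A_1+\dots+A_k=A}}
\frac{\Tt^\va_{M,A_1}\cdots\Tt^\va_{M,A_k}}
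     {k!\,\big(\sum_s\Ga_{c_1(A_s)-1}\big)!}.
\end{equation}
Solving for the term with $k=1$ gives the theorem.

If $n=1$, all counts vanish unless $M=\CP^1$. There a building of degree $d$ with
one negative end is asymptotic to $\orb_d$, while index zero requires
$\orb_{2d-1}$. So $\Tt$ is $1$ in degree one and $0$ in higher degrees, and
\eqref{eq:split} is the known value $N_{M,A}=(d!)^{-2}$ \cite{Gi}.
\end{proof}

\begin{example}
For $M=\CP^2$ and $a_2\gg a_1$ we have $\Ga_i=(i,0)$ in the relevant range. In
degrees $1,2,3$ the recursion gives $\Tt=2,5,32$. Dividing by the multiplicities
$2,5,8$ gives the known local tangency counts $1,1,4$.
\end{example}

\subsection{On the normalization}

In \cite[\S5.3]{MS}, property (S2) is supported by the assertion that $\bM$ is a
thin compactification of $\cM$. We have not used this assertion, because the
boundary can be as large as the open stratum.

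\begin{example}
Take $\va=(1,\sqrt2)$, so that $\Ga_1=(1,0)$ and $\Ga_3=(2,1)$, and $\orb_3$ is
the double cover of $\orb_1=\nu_1$. For the ends $(\orb_1,\orb_1)$, the space
$\cM$ has complex dimension $2$. The planes
\[
u=(c_1\zeta^{-1}+c_2\zeta^{-2},\ c_3\zeta^{-1}),\qquad c_2\ne0,
\]
are asymptotic to $\orb_3$, and up to rescaling $\zeta$ they also form a family of
complex dimension $2$. Placing a branched double cover of $\R\times\nu_1$ above
such a plane gives a building in $\bM$. If $c_3\ne0$ this building is not in $X$,
so it is not a limit of curves in $\cM$.
\end{example}

Branched covers of this kind are known to make punctured curve counts depend on
choices \cite[\S1.1]{Si2}; compare the numerical hypotheses of \cite{McS}. So in
general (S2) should be read as a convention on the virtual counts, both here and
in \cite{MS}. In the following range no convention is needed.

\begin{prop}
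If $\sum_s\cA(\orb_{i_s})<a_j(d_j+1)$ for all $j$, then $X=\bM$. Hence $\psi^m$
takes the value $1/\vd\,!$ on every class in $H_{2m}(\bM;\Q)$ which restricts to
the fundamental class of $\cM$.
\end{prop}

\begin{proof}
The hypothesis says that the fractional parts of the numbers
$\cA(\orb_{i_s})/a_j$ add up to less than $1$. The same then holds for any subset
$S$ of the ends. By \eqref{eq:energy} and Lemma~\ref{lem:poles}, the pole of $u_j$
at the point leading to $S$ has order at most
\[
\Big\lfloor\sum_{s\in S}\cA(\orb_{i_s})/a_j\Big\rfloor=\sum_{s\in S}\Ga_{i_s,j}.
\]
So $u_jQ_j$ is a polynomial. Proposition~\ref{prop:root} now applies to all of
$\bM$, and we conclude as in \S\ref{subsec:degree}.
\end{proof}

\noindent The hypothesis always holds for $k=1$. It also holds for every term of
\eqref{eq:split} when $a_2,\dots,a_n>c_1(A)\,a_1$, which is the case of local
tangency counts.

\begin{thebibliography}{BEHWZ}

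\bibitem[Ab]{Ab} M.~Abreu, \emph{K\"ahler geometry of toric manifolds in
symplectic coordinates}, arXiv:math/0004122.

\bibitem[BEHWZ]{BEHWZ} F.~Bourgeois, Y.~Eliashberg, H.~Hofer, K.~Wysocki and
E.~Zehnder, \emph{Compactness results in symplectic field theory}, Geom. Topol.
\textbf{7} (2003), 799--888.

\bibitem[ELSV]{ELSV} T.~Ekedahl, S.~Lando, M.~Shapiro and A.~Vainshtein,
\emph{Hurwitz numbers and intersections on moduli spaces of curves}, Invent. Math.
\textbf{146} (2001), 297--327.

\bibitem[EGH]{EGH} Y.~Eliashberg, A.~Givental and H.~Hofer, \emph{Introduction to
symplectic field theory}, Geom. Funct. Anal., Special Volume, Part II (2000),
560--673.

\bibitem[Ev]{Ev} J.~D.~Evans, \emph{Weighted Seshadri constants and ellipsoid
embeddings}, arXiv:2605.27574.

\bibitem[Fa]{Fa} O.~Fabert, \emph{Gravitational descendants in symplectic field
theory}, arXiv:0907.0789.

\bibitem[Gi]{Gi} A.~Givental, \emph{Equivariant Gromov--Witten invariants},
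Internat. Math. Res. Notices (1996), no.~13, 613--663.

\bibitem[Gu]{Gu} V.~Guillemin, \emph{Kaehler structures on toric varieties},
J. Differential Geom. \textbf{40} (1994), 285--309.

\bibitem[Ka]{Ka} M.~Kapranov, \emph{Veronese curves and Grothendieck--Knudsen
moduli space $\overline M_{0,n}$}, J. Algebraic Geom. \textbf{2} (1993), 239--262.

\bibitem[McS]{McS} D.~McDuff and K.~Siegel, \emph{Ellipsoidal superpotentials and
singular curve counts}, arXiv:2308.07542.

\bibitem[MS]{MS} G.~Mikhalkin and K.~Siegel, \emph{Ellipsoidal superpotentials
and stationary descendants}, arXiv:2307.13252.

\bibitem[Si1]{Si1} K.~Siegel, \emph{Higher symplectic capacities},
arXiv:1902.01490.

\bibitem[Si2]{Si2} K.~Siegel, \emph{Computing higher symplectic capacities I},
arXiv:1911.06466.

\bibitem[Si3]{Si3} K.~Siegel, \emph{A tree formula for the ellipsoidal
superpotential of the complex projective plane}, arXiv:2404.14707.

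\bibitem[To]{To} D.~Tonkonog, \emph{String topology with gravitational
descendants, and periods of Landau--Ginzburg potentials}, arXiv:1801.06921.

\end{thebibliography}

\end{document}
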